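\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\bM}{\overline{\cM}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\Dens}{\mathfrak{P}}
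\newcommand{\hrho}{\widehat\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\KMS}[1]{\langle #1\rangle_{\mathrm{KMS}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[From skew-derivations to Ricci bounds]{A short route from skew-derivations to Ricci bounds and functional inequalities for quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main theorem of Carlen and Maas on transport metrics for skew-derivations of finite-dimensional $C^*$-algebras. The associated form is completely Dirichlet, its semigroup is the gradient flow of the relative entropy, and intertwining yields a Ricci curvature bound, and with it logarithmic Sobolev, transport and spectral gap inequalities. The proof works with two commuting operators that depend linearly on the state. It needs no trace inequality beyond the Schwarz inequality for completely positive maps, no formula for the Hessian of the entropy, and no ergodicity.
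\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

For diffusions, many functional inequalities can be traced to two facts: the evolution is the gradient flow of the entropy for a transport metric \cite{JKO98}, and under a Ricci bound the entropy is convex along the geodesics of that metric \cite{OV00}. This picture has been carried over to Markov chains \cite{Ma11,Mi11,EM12} and to quantum Markov semigroups \cite{CM14,CM17,MM17,DR20}. Carlen and Maas \cite{CM20} unified these cases by means of \emph{differential structures}, which are finite families of skew-derivations. Their main theorem is spread over several statements, which we cite by their numbers in the arXiv version:
\begin{enumerate}
\item a differential structure defines a conservative completely Dirichlet form, whose semigroup is the gradient flow of the relative entropy (Theorems 4.6, 7.7);
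\item five formulations of the bound $\Ric\geq\lambda$ are equivalent (Theorems 10.2, 10.4);
\item an intertwining relation implies this bound (Theorem 10.9);
\item the bound implies the HWI inequality and, for $\lambda>0$, the modified logarithmic Sobolev, Talagrand and Poincar\'e inequalities (Theorems 11.3--11.5, Proposition 11.6).
\end{enumerate}
We prove all four parts, with the same constants. Part (1) is Theorems \ref{thm:dirichlet} and \ref{thm:flow} below, and parts (2)--(4) are Theorems \ref{thm:ricci}, \ref{thm:intertwining} and \ref{thm:functional}. Part (3) involves an action of the semigroup on vector fields that is left implicit in \cite{CM20}. We spell out the property of this action that is used there; see Remark \ref{rem:lift}.

The original proof draws on Beurling--Deny theory, a calculus of multiple operator sums, the geodesic equations, and convexity and monotonicity theorems for quasi-entropies. Parts of it have since been shortened. Wirth and Zhang \cite{WZ21} obtain the gradient estimate from a more restrictive, linear intertwining condition by the Kubo--Ando theory of operator means. M\"unch, Wirth and Zhang \cite{MWZ24} do so by Donoghue's interpolation theorem. The closest account to ours is in Carlen's lectures \cite{Ca23}, which treat matrix algebras, start from the monotonicity versions of Lieb's theorems, and exploit the duality between the gradient estimate and dissipation of the action. See also \cite{Wi18,Wi25}.

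Our proof does without these tools. We write everything in terms of a weighted left multiplication $\sfL_\rho$ and a weighted right multiplication $\sfR_\rho$ by the state, and make four observations.
\begin{itemize}
\item The generator satisfies $\cL^\dagger\rho=\nabla^\dagger(\sfL_\rho-\sfR_\rho)V$. Expanding this identity gives the Dirichlet property, and factoring it gives the gradient flow.
\item The inverse mobility is an average of inverses of operators that are linear in $\rho$. The monotonicity we need therefore reduces to the Schwarz inequality.
\item The flow is linear, so it is its own differential. The Hessian can be read off from the flow and is never computed.
\item One explicit curve gives a H\"older bound for the distance. This handles singular states and yields geodesics, without convexity of the action or existence of its minimizers.
\end{itemize}

Several of the individual devices are borrowed. The bimodule language and the conjugation in Lemma \ref{lem:K} come from Cipriani and Sauvageot \cite{CS03}. Passing from the Schwarz inequality to resolvents is an idea of Lesniewski and Ruskai \cite{LR99}; see also \cite{HP12,CMH22}. Reading convexity from the flow is due to Otto and Westdickenberg \cite{OW05}. The two steps involving the evolution variational inequality follow Daneri and Savar\'e \cite{DS08} and \cite{DNS09}. Proposition \ref{prop:distance} refines an interpolation argument of \cite{CM14,DR20}, and Section \ref{sec:functional} follows Otto and Villani \cite{OV00}. Our contribution is the reduction of the whole theorem, for arbitrary skew-derivations, to these elementary steps. Since ergodicity is never used, parts (2)--(4) also hold without that hypothesis.

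\subsection{Notation}

Let $\cA$ be a finite-dimensional $C^*$-algebra with a faithful positive trace $\tau$, and let $\cA_h$ be its hermitian part. We put $\ip{A,X}=\tau[A^*X]$ and $\|A\|^2=\ip{A,A}$, and $\dagger$ denotes adjoints for such trace inner products. The density matrices form the set $\Dens$, and the invertible ones form $\Dens_+$.

Apart from linear algebra and calculus, we use the following textbook facts. The adjoint of a completely positive map is completely positive. A unital completely positive map $Q$ satisfies the Schwarz inequality $Q(B)^*Q(B)\leq Q(B^*B)$ \cite{Ch74}. On a Riemannian manifold, covariant derivatives of a two-parameter map satisfy $D_t\partial_s=D_s\partial_t$, and a sufficiently short geodesic is the only minimizing curve between its endpoints, up to parametrization \cite[Chapter 6]{Le18}.

\section{Construction of Dirichlet forms}

\begin{definition}[Differential structure]\label{def:structure}
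Let $\sigma\in\Dens_+$, and let $\cJ$ be a finite set with an involution $j\mapsto j^*$. For each $j\in\cJ$, let $(\cB_j,\tau_j)=(\cB_{j^*},\tau_{j^*})$ be a finite-dimensional $C^*$-algebra with a faithful positive trace, let $\ell_j,r_j:\cA\to\cB_j$ be unital $*$-homomorphisms, and let $0\neq V_j\in\cB_j$ satisfy $V_{j^*}=V_j^*$. Put
\[
q_j(X,Y)=\tau_j[V_j^*\ell_j(X)V_jr_j(Y)] .
\]
These data form a \emph{differential structure} if there are $\omega_j\in\R$ such that, for all $j\in\cJ$ and $X,Y\in\cA$,
\begin{equation}\label{eq:axioms}
q_j(X,Y)=q_{j^*}(Y,X),\qquad \ell_j(\sigma)V_jr_j(\sigma)^{-1}=e^{-\omega_j}V_j .
\end{equation}
\end{definition}

By cyclicity of the trace, this is \cite[Definition 4.7]{CM20} without the requirement that $\ell_j$ and $r_j$ preserve the trace, which we shall not need. The setting of \cite[Theorem 4.6]{CM20} is the case $\cJ=\{1,2\}$, $1^*=2$.

Equip $\cB=\bigoplus_j\cB_j$ with the inner product $\sum_j\tau_j[B_j^*C_j]$, and let $\cA$ act on both sides by $XBY=(\ell_j(X)B_jr_j(Y))_j$. Let $\Omega$ multiply the $j$-th summand by $\omega_j$. With $V=(V_j)_j$, the gradient is the commutator
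\[
\nabla A=(\partial_jA)_j=VA-AV .
\]
Viewing each $V_j$ as an element of $\cB$, we have
\begin{equation}\label{eq:gram}
\ip{XV_jY,X'V_jY'}=q_j(X^*X',Y'Y^*) .
\end{equation}
By \eqref{eq:axioms}, $V_j$ is an eigenvector of the positive operator $B\mapsto\sigma B\sigma^{-1}$. Taking real powers and then differentiating at $s=0$ gives
\begin{equation}\label{eq:modular}
\sigma^sV=e^{-s\Omega}V\sigma^s,\qquad \nabla\log\sigma=\Omega V .
\end{equation}
The equality $q_j(\sigma,\sigma^{-1})=q_{j^*}(\sigma^{-1},\sigma)$ reads $e^{-\omega_j}\|V_j\|^2=e^{\omega_{j^*}}\|V_j\|^2$, so $\omega_{j^*}=-\omega_j$.

Put $\KMS{A,X}=\ip{A,\sigma^{1/2}X\sigma^{1/2}}$, and define the form $\cE$ and its generator $\cL$ by
\[
\cE(A,X)=\ip{\nabla A,\sigma^{1/2}(\nabla X)\sigma^{1/2}}=-\KMS{\cL A,X} .
\]
Then $\cL$ is self-adjoint and non-positive for the KMS inner product, and $\Ker\cL=\Ker\nabla$ contains $\one$. We write $\cP_t=e^{t\cL}$. For $\rho\in\cA$ define two commuting operators on $\cB$,
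\[
\sfL_\rho B=e^{\Omega/2}\rho B,\qquad \sfR_\rho B=e^{-\Omega/2}B\rho .
\]
They are linear in $\rho$, and positive definite when $\rho$ is.

\begin{lemma}[Divergence form]\label{lem:div}
For all $\rho\in\cA$ we have $\cL^\dagger\rho=\nabla^\dagger(\sfL_\rho-\sfR_\rho)V$.
\end{lemma}

\begin{proof}
Write $\rho=\sigma^{1/2}X\sigma^{1/2}$. By \eqref{eq:modular}, $\sigma^{1/2}(VX-XV)\sigma^{1/2}=(\sfR_\rho-\sfL_\rho)V$. Hence $\ip{\cL A,\rho}=-\cE(A,X)=\ip{\nabla A,(\sfL_\rho-\sfR_\rho)V}$ for every $A$.
\end{proof}

\begin{theorem}[Complete Dirichlet property]\label{thm:dirichlet}
The form $\cE$ is conservative and completely Dirichlet. That is, each $\cP_t$ is unital and completely positive, and $\cE(A_+,A_-)\leq0$ whenever $A_\pm\geq0$ and $\KMS{A_+,A_-}=0$.
\end{theorem}

\begin{proof}
The map $\Phi(X)=\sum_je^{-\omega_j/2}r_j^\dagger(V_j^*\ell_j(X)V_j)$ is completely positive, and $\tau[\Phi(X)Y]=\sum_je^{-\omega_j/2}q_j(X,Y)$. Expand Lemma \ref{lem:div} using \eqref{eq:gram}, and replace $j$ by $j^*$ in the first sum:
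\begin{align*}
\ip{\cL A,\rho}
&=\sum_je^{\omega_j/2}\big(q_j(\rho,A^*)-q_j(A^*\rho,\one)\big)
 +\sum_je^{-\omega_j/2}\big(q_j(A^*,\rho)-q_j(\one,\rho A^*)\big)\\
&=2\tau[\Phi(A^*)\rho]-\tau[\Phi(\one)(A^*\rho+\rho A^*)] .
\end{align*}
Thus $\cL A=2\Phi(A)-GA-AG$ with $G=\Phi(\one)$. The maps $e^{2t\Phi}$ and $A\mapsto e^{-tG}Ae^{-tG}$ are completely positive, hence so is $\cP_t$, by the Lie product formula. It is unital because $\cL\one=0$.

Finally, $t\mapsto\KMS{\cP_tA_+,A_-}$ is non-negative and vanishes at $t=0$. So its derivative there, $-\cE(A_+,A_-)$, is non-negative. The same argument applies to every matrix amplification.
\end{proof}

\section{The gradient flow structure}

The logarithmic mean $\Lambda(a,b)=(a-b)/(\log a-\log b)$ extends continuously to $[0,\infty)^2$. For $\rho\in\Dens$ we set
\[
\hrho=\Lambda(\sfL_\rho,\sfR_\rho),\qquad \|B\|_\rho^2=\ip{B,\hrho B},\qquad \cK_\rho=\nabla^\dagger\hrho\,\nabla .
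\]
The operator $\hrho$ is written $\hrho\,\#$ in \cite[Theorem 7.7]{CM20}. For $\rho\in\Dens_+$, the norm dual to $\|\cdot\|_\rho$ is given by $\|B\|_{-1,\rho}^2=\ip{B,\hrho^{\,-1}B}$. Integrating $1/((1-u)a+ub)$ over $u\in[0,1]$ gives $1/\Lambda(a,b)$, so
\begin{equation}\label{eq:resolvent}
\hrho^{\,-1}=\int_0^1\sfM_{\rho,u}^{-1}\dd u,\qquad \sfM_{\rho,u}=(1-u)\sfL_\rho+u\sfR_\rho .
\end{equation}
In particular, $\cK_\rho$ is smooth in $\rho\in\Dens_+$. Let $\cA_0=\Ran\cL^\dagger\cap\cA_h$. Its elements are traceless, because $\cL\one=0$.

\begin{lemma}\label{lem:K}
For $\rho\in\Dens_+$, the operator $\cK_\rho$ maps $\cA_h$ onto $\cA_0$ and is positive definite on $\cA_0$.
\end{lemma}

\begin{proof}
The operator $\cK_\rho$ is non-negative with kernel $\Ker\nabla=\Ker\cL$, so its range is $\Ran\cL^\dagger$. It remains to see that it commutes with $*$.

By \eqref{eq:axioms} and \eqref{eq:gram}, the rule $J(XV_jY)=Y^*V_{j^*}X^*$ defines an antiunitary map on the span of the vectors $XV_jY$. This span is invariant under $\sfL_\rho$ and $\sfR_\rho$, and $J$ interchanges these operators since $\omega_{j^*}=-\omega_j$. By \eqref{eq:resolvent}, $J$ commutes with $\hrho$. As $J\nabla A=-\nabla A^*$, we obtain
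\[
\ip{A^*,\cK_\rho X^*}=\ip{J\nabla A,J\hrho\,\nabla X}=\overline{\ip{A,\cK_\rho X}}=\ip{A^*,(\cK_\rho X)^*} .\qedhere
\]
\end{proof}

The convex set $\cM=(\sigma+\cA_0)\cap\Dens_+$ therefore carries the Riemannian metric
\[
g_\rho(v,w)=\ip{v,\cK_\rho^{-1}w},\qquad |v|_\rho^2=g_\rho(v,v),\qquad v,w\in\cA_0 .
\]
In the ergodic case, where $\Ker\cL$ is spanned by $\one$, we have $\cM=\Dens_+$ and $\bM=\Dens$. For $A\in\cA_h$ and $v\in\cA_0$,
\begin{equation}\label{eq:duality}
\tau[Av]=g_\rho(\cK_\rho A,v),\qquad |\cK_\rho A|_\rho=\|\nabla A\|_\rho .
\end{equation}
The relative entropy $\Ent_\sigma(\rho)=\tau[\rho(\log\rho-\log\sigma)]$ is continuous on $\Dens$ and smooth on $\Dens_+$.

\begin{theorem}[Gradient flow of the relative entropy]\label{thm:flow}
For $\rho\in\Dens_+$,
\[
\cL^\dagger\rho=-\cK_\rho(\log\rho-\log\sigma) .
\]
The semigroup $(\cP_t^\dagger)_t$ preserves $\cM$, is the gradient flow of $\Ent_\sigma$ on $(\cM,g)$, and satisfies $\cP_t^\dagger\rho\to\sigma$ as $t\to\infty$ for all $\rho\in\cM$.
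\end{theorem}

\begin{proof}
By \eqref{eq:modular}, $\nabla(\log\rho-\log\sigma)=(\log\sfR_\rho-\log\sfL_\rho)V$. Applying $\hrho$ turns this into $(\sfR_\rho-\sfL_\rho)V$, so the identity follows from Lemma \ref{lem:div}. The derivative of $\Ent_\sigma$ in a traceless direction $v$ is $\tau[(\log\rho-\log\sigma)v]$. By \eqref{eq:duality}, the identity thus says $\cL^\dagger\rho=-\grad\Ent_\sigma(\rho)$.

In particular $\cP_t^\dagger\sigma=\sigma$. The map $\cP_t^\dagger$ preserves $\cA_0$ and each inequality $\rho\geq\eps\sigma$, hence it preserves $\cM$. Since $\cL^\dagger$ is diagonalizable with non-positive eigenvalues, $\cP_t^\dagger\to0$ on its range.
\end{proof}

\section{The Riemannian distance}

Let $\cW$ be the Riemannian distance of $(\cM,g)$. A \emph{$\cW$-geodesic} is a curve $(\gamma_s)_{s\in[0,1]}$ with $\cW(\gamma_s,\gamma_{s'})=|s-s'|\cW(\gamma_0,\gamma_1)$ for all $s,s'$.

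\begin{proposition}[H\"older bound and geodesics]\label{prop:distance}
The distance $\cW$ extends continuously to a metric on $\bM$, and there are $c,C>0$ with
\begin{equation}\label{eq:holder}
c\|\rho-\nu\|\leq\cW(\rho,\nu)\leq C\|\rho-\nu\|^{1/2} .
\end{equation}
Any two points of $\bM$ are joined by a $\cW$-geodesic in $\bM$.
\end{proposition}

\begin{proof}
If $\rho\in\cM$ and $\rho\geq\eps\sigma$, then the spectra of $\sfL_\rho$ and $\sfR_\rho$, and hence that of $\hrho$, lie in $[c_1\eps,c_2]$ for fixed $c_1,c_2>0$. Since $\nabla$ is injective on $\cA_0$, it follows that
\[
c\|v\|\leq|v|_\rho\leq C_1\eps^{-1/2}\|v\| .
\]
This gives the lower bound in \eqref{eq:holder} on $\cM$. For the upper bound, let $D$ exceed the diameter of $\Dens$ and let $\rho\neq\nu$ in $\cM$. With $\delta=\|\rho-\nu\|/D$ and $\eps_s=\delta s(1-s)$, put
\[
\gamma_s=(1-\eps_s)\big((1-s)\rho+s\nu\big)+\eps_s\sigma .
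\]
Then $\gamma_s\geq\eps_s\sigma$ and $\|\dot\gamma_s\|\leq2D\delta$, so the length of $\gamma$ is at most $2\pi C_1D\sqrt\delta$.

By \eqref{eq:holder}, $\cW$ is uniformly continuous and extends to a metric inducing the usual compact topology on $\bM$. Given $\rho,\nu\in\bM$, take constant-speed curves in $\cM$ whose endpoints tend to $\rho,\nu$ and whose lengths tend to $\cW(\rho,\nu)$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a $\cW(\rho,\nu)$-Lipschitz curve from $\rho$ to $\nu$. The triangle inequality forces this curve to be a geodesic.
\end{proof}

\section{Geodesic convexity of the entropy}

We say that $\Ent_\sigma$ is \emph{$\lambda$-convex along} a $\cW$-geodesic $\gamma$ if, for all $s\in[0,1]$,
\begin{equation}\label{eq:convex}
\Ent_\sigma(\gamma_s)\leq(1-s)\Ent_\sigma(\gamma_0)+s\Ent_\sigma(\gamma_1)-\frac\lambda2s(1-s)\cW(\gamma_0,\gamma_1)^2 .
\end{equation}
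The upper right derivative is denoted by $\mathrm{d}^+/\mathrm{d}t$.

\begin{theorem}[Equivalent forms of the Ricci bound]\label{thm:ricci}
For $\lambda\in\R$, each of the following conditions implies the others.
\begin{enumerate}
\item Any two points of $\bM$ are joined by a $\cW$-geodesic along which $\Ent_\sigma$ is $\lambda$-convex.
\item $\Ent_\sigma$ is $\lambda$-convex along every $\cW$-geodesic in $\bM$.
\item For $\rho,\nu\in\bM$ and $t\geq0$,
\[
\frac12\frac{\mathrm{d}^+}{\mathrm{d}t}\cW(\cP_t^\dagger\rho,\nu)^2+\frac\lambda2\cW(\cP_t^\dagger\rho,\nu)^2\leq\Ent_\sigma(\nu)-\Ent_\sigma(\cP_t^\dagger\rho) .
\]
\item $\Hess\Ent_\sigma(\rho)[v,v]\geq\lambda|v|_\rho^2$ for $\rho\in\cM$ and $v\in\cA_0$.
\item $\|\nabla\cP_tA\|_\rho\leq e^{-\lambda t}\|\nabla A\|_{\cP_t^\dagger\rho}$ for $\rho\in\bM$, $A\in\cA_0$ and $t\geq0$.
\item $|\cP_t^\dagger v|_{\cP_t^\dagger\rho}\leq e^{-\lambda t}|v|_\rho$ for $\rho\in\cM$, $v\in\cA_0$ and $t\geq0$.
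\end{enumerate}
\end{theorem}

When they hold we write $\Ric(\cA,\nabla,\sigma)\geq\lambda$. Conditions (1)--(5) are those of \cite{CM20}, where (4) is expressed through $v=\cK_\rho A$. Condition (6) shows at once that $\cP_t^\dagger$ contracts $\cW$ by the factor $e^{-\lambda t}$.

\begin{proof}
``(5) $\Leftrightarrow$ (6)'': By continuity, it is enough to consider $\rho\in\cM$ in (5). Adding an element of $\Ker\nabla$ to $A$ changes neither side, so we may let $A$ range over $\cA_h$. By \eqref{eq:duality} and Lemma \ref{lem:K},
\[
|v|_\rho=\sup\{\tau[Av]:\|\nabla A\|_\rho\leq1\},\qquad \|\nabla A\|_\rho=\sup\{\tau[Av]:|v|_\rho\leq1\} .
\]
Hence both conditions say that $\tau[A\,\cP_t^\dagger v]\leq e^{-\lambda t}\|\nabla A\|_{\cP_t^\dagger\rho}|v|_\rho$ for all $A$ and $v$.

``(4) $\Rightarrow$ (6)'': Put $\rho_t=\cP_t^\dagger\rho$ and $v_t=\cP_t^\dagger v$. The map $(s,t)\mapsto\cP_t^\dagger(\rho+sv)$ has $s$-derivative $v_t$ and $t$-derivative $-\grad\Ent_\sigma$. Thus $D_tv_t=-D_{v_t}\grad\Ent_\sigma$ at $s=0$, and
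\[
\frac{\mathrm{d}}{\mathrm{d}t}|v_t|_{\rho_t}^2=-2\Hess\Ent_\sigma(\rho_t)[v_t,v_t]\leq-2\lambda|v_t|_{\rho_t}^2 .
\]

``(6) $\Rightarrow$ (3)'': Let $\rho,\nu\in\cM$, and let $\gamma$ be a piecewise smooth curve in $\cM$ from $\nu$ to $\rho$ with constant speed $l$. By Theorem \ref{thm:flow}, the curve $\eta_s=\cP_{st}^\dagger\gamma_s$ satisfies
\[
\dot\eta_s+t\grad\Ent_\sigma(\eta_s)=\cP_{st}^\dagger\dot\gamma_s .
\]
Take squared norms at $\eta_s$, discard the term in $t^2$ on the left, and apply (6) on the right:
\[
|\dot\eta_s|_{\eta_s}^2+2t\frac{\mathrm{d}}{\mathrm{d}s}\Ent_\sigma(\eta_s)\leq e^{-2\lambda st}l^2 .
\]
Integrating in $s$ and taking the infimum over $\gamma$, we get
\[
\cW(\cP_t^\dagger\rho,\nu)^2+2t\big(\Ent_\sigma(\cP_t^\dagger\rho)-\Ent_\sigma(\nu)\big)\leq\cW(\rho,\nu)^2\int_0^1e^{-2\lambda st}\dd s .
\]
This inequality extends to $\rho,\nu\in\bM$ by continuity. The integral equals $1-\lambda t+O(t^2)$, so we obtain (3) at $t=0$. The semigroup property gives it for all $t$.

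``(3) $\Rightarrow$ (2)'': Let $\gamma$ be a $\cW$-geodesic, let $d=\cW(\gamma_0,\gamma_1)$, and fix $s$. Since $(1-s)a^2+sb^2\geq s(1-s)(a+b)^2$, the function
\[
F(\rho)=(1-s)\cW(\rho,\gamma_0)^2+s\cW(\rho,\gamma_1)^2
\]
is at least $s(1-s)d^2$ everywhere, with equality at $\gamma_s$. So the upper right derivative of $F(\cP_t^\dagger\gamma_s)$ at $t=0$ is non-negative. Now add the inequalities (3) at $t=0$ for $\rho=\gamma_s$ and $\nu=\gamma_0,\gamma_1$, with weights $1-s$ and $s$. The result is \eqref{eq:convex}.

``(2) $\Rightarrow$ (1)'': Geodesics exist by Proposition \ref{prop:distance}.

``(1) $\Rightarrow$ (4)'': Let $\rho_{\pm\eps}=\exp_\rho(\pm\eps v)$ with $\eps$ small. By \eqref{eq:holder}, a $\cW$-geodesic between these two points stays near $\rho$, hence in $\cM$. It is therefore the short Riemannian geodesic through $\rho$, and \eqref{eq:convex} at its midpoint reads
\[
\Ent_\sigma(\rho_\eps)+\Ent_\sigma(\rho_{-\eps})-2\Ent_\sigma(\rho)\geq\lambda\eps^2|v|_\rho^2 .
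\]
Divide by $\eps^2$ and let $\eps\downarrow0$.
\end{proof}

\subsection{Ricci bounds from intertwining}

\begin{definition}[Intertwining]\label{def:intertwining}
Suppose that the semigroup acts on vector fields through maps $Q_t=\bigoplus_jQ_{t,j}$, where $Q_{t,j}:\cB_j\to\cB_j$ is unital and completely positive and
\begin{equation}\label{eq:lift}
Q_{t,j}^\dagger\circ\ell_j=\ell_j\circ\cP_t^\dagger,\qquad Q_{t,j}^\dagger\circ r_j=r_j\circ\cP_t^\dagger .
\end{equation}
Linear operators $(\vec\cP_t)_{t\geq0}$ on $\cB$ are called \emph{$\lambda$-intertwining} if, for all $t\geq0$, $\rho\in\cM$ and $B\in\cB$,
\begin{equation}\label{eq:intertwining}
\nabla\cP_t=\vec\cP_t\nabla,\qquad \|\vec\cP_t^\dagger B\|_{-1,\rho}\leq e^{-\lambda t}\|Q_t^\dagger B\|_{-1,\rho} .
\end{equation}
\end{definition}

\begin{remark}\label{rem:lift}
In \cite[Definition 10.7]{CM20} the vector $Q_t^\dagger B$ is written $(\cP_t^\dagger B_j)_j$, with no description of how $\cP_t^\dagger$ acts on $\cB_j$. The proof of \cite[Theorem 10.9]{CM20} uses \eqref{eq:lift} when it applies the monotonicity theorem to the pair $\ell_j(\rho),r_j(\rho)$. We therefore take \eqref{eq:lift} as part of the definition, and we make no claim about actions that violate it.

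If $(\cB_j,\tau_j)=(\cA,\tau)$ and $Q_{t,j}=\cP_t$, then \eqref{eq:lift} says that $\ell_j$ and $r_j$ commute with $\cL^\dagger$. This is automatic for commutators. It also holds in the fermionic example of \cite{CM20}, because parity commutes with the number operator. In this situation, the relations $\partial_j\cL=(\cL-\lambda)\partial_j$ give \eqref{eq:intertwining} with $\vec\cP_t=e^{-\lambda t}Q_t$.
\end{remark}

\begin{theorem}[Intertwining implies a Ricci bound]\label{thm:intertwining}
If a $\lambda$-intertwining family exists, then $\Ric(\cA,\nabla,\sigma)\geq\lambda$.
\end{theorem}

\begin{proof}
Fix $t\geq0$ and $\rho\in\cM$, and put $\nu=\cP_t^\dagger\rho$. By the Schwarz inequality and \eqref{eq:lift},
\[
\tau_j\big[r_j(\rho)(Q_{t,j}B_j)^*(Q_{t,j}B_j)\big]\leq\tau_j\big[r_j(\rho)Q_{t,j}(B_j^*B_j)\big]=\tau_j\big[r_j(\nu)B_j^*B_j\big] .
\]
Thus $Q_t^\dagger\sfR_\rho Q_t\leq\sfR_\nu$. The same computation with $\ell_j$ and $B_jB_j^*$ gives $Q_t^\dagger\sfL_\rho Q_t\leq\sfL_\nu$. Taking convex combinations, we see that $\sfM_{\rho,u}^{1/2}Q_t\sfM_{\nu,u}^{-1/2}$ is a contraction. So is its adjoint, which means
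\[
Q_t\sfM_{\nu,u}^{-1}Q_t^\dagger\leq\sfM_{\rho,u}^{-1} .
\]
Integrate in $u$ using \eqref{eq:resolvent}, and combine the result with \eqref{eq:intertwining} at $\nu$:
\[
\|\vec\cP_t^\dagger B\|_{-1,\nu}\leq e^{-\lambda t}\|Q_t^\dagger B\|_{-1,\nu}\leq e^{-\lambda t}\|B\|_{-1,\rho} .
\]
By duality, $\|\vec\cP_tB\|_\rho\leq e^{-\lambda t}\|B\|_\nu$. For $B=\nabla A$ this is condition (5) of Theorem \ref{thm:ricci} on $\cM$, and it extends to $\bM$ by continuity.
\end{proof}

\section{Functional inequalities}\label{sec:functional}

By Theorem \ref{thm:flow}, the Fisher information of $\rho\in\cM$ is
\[
\cI_\sigma(\rho):=-\tau[(\log\rho-\log\sigma)\cL^\dagger\rho]=|\grad\Ent_\sigma(\rho)|_\rho^2=|\cL^\dagger\rho|_\rho^2 .
\]
For $A\in\cA_h$ put $v_A=\int_0^1\sigma^{1-s}A\sigma^s\dd s$ and $\|A\|_{\rm BKM}^2=\tau[Av_A]$. We consider the inequalities
\begin{align}
\Ent_\sigma(\rho)&\leq\cW(\rho,\sigma)\sqrt{\cI_\sigma(\rho)}-\tfrac\lambda2\cW(\rho,\sigma)^2 &&(\rho\in\cM),\tag{HWI}\\
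2\lambda\Ent_\sigma(\rho)&\leq\cI_\sigma(\rho) &&(\rho\in\cM),\tag{MLSI}\\
\lambda\cW(\rho,\sigma)^2&\leq2\Ent_\sigma(\rho) &&(\rho\in\bM),\tag{T}\\
\lambda\|A\|_{\rm BKM}^2&\leq\|\nabla A\|_\sigma^2 &&(A\in\cA_h,\ v_A\in\cA_0).\tag{P}
\end{align}
At singular states one sets $\cI_\sigma=+\infty$, and the first two are trivial. In the ergodic case, the condition $v_A\in\cA_0$ means $\tau[\sigma A]=0$.

\begin{theorem}[Functional inequalities]\label{thm:functional}
For every $\lambda\in\R$, the bound $\Ric(\cA,\nabla,\sigma)\geq\lambda$ implies {\rm(HWI)}. For $\lambda>0$,
\[
{\rm(HWI)}\ \Rightarrow\ {\rm(MLSI)}\ \Rightarrow\ {\rm(T)}\ \Rightarrow\ {\rm(P)} .
\]
\end{theorem}

\begin{proof}
Let $F$ be smooth on $\cM$ and let $\rho\in\cM$. Integrating its differential along nearly minimizing curves gives
\begin{equation}\label{eq:slope}
|F(\nu)-F(\rho)|\leq\big(|\grad F(\rho)|_\rho+o(1)\big)\cW(\rho,\nu)\qquad\text{as }\nu\to\rho .
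\end{equation}

``$\Ric\geq\lambda\Rightarrow$ (HWI)'': Let $\gamma$ be a $\cW$-geodesic from $\rho\in\cM$ to $\sigma$, of length $d$. By \eqref{eq:convex} and \eqref{eq:slope},
\[
s\Ent_\sigma(\rho)+\frac\lambda2s(1-s)d^2\leq\Ent_\sigma(\rho)-\Ent_\sigma(\gamma_s)\leq\big(\sqrt{\cI_\sigma(\rho)}+o(1)\big)sd .
\]
Divide by $s$ and let $s\downarrow0$.

``(HWI) $\Rightarrow$ (MLSI)'': Use $ab-\frac\lambda2a^2\leq\frac1{2\lambda}b^2$.

``(MLSI) $\Rightarrow$ (T)'': By continuity we may take $\rho\in\cM\setminus\{\sigma\}$. Put $\rho_t=\cP_t^\dagger\rho$ and $h(t)=\Ent_\sigma(\rho_t)$. Since $\cL^\dagger$ is injective on $\cA_0$, we have $-h'(t)=|\cL^\dagger\rho_t|_{\rho_t}^2>0$. Also $\rho_t\to\sigma$, so $h$ decreases strictly to $0$. The curve $(\rho_t)$ has speed $\sqrt{-h'}$, and (MLSI) says $2\lambda h\leq-h'$. Therefore
\[
\cW(\rho,\sigma)\leq\int_0^\infty\sqrt{-h'}\dd t\leq\int_0^\infty\frac{-h'}{\sqrt{2\lambda h}}\dd t=\sqrt{\frac2\lambda h(0)} .
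\]

``(T) $\Rightarrow$ (P)'': Put $\rho_\eps=\sigma+\eps v_A$ and $N=\|A\|_{\rm BKM}^2$. The map $A\mapsto v_A$ is the derivative of $\exp$ at $\log\sigma$. Hence $\log\rho_\eps=\log\sigma+\eps A+o(\eps)$, and $\Ent_\sigma(\rho_\eps)=\frac12\eps^2N+o(\eps^2)$. Apply \eqref{eq:slope} at $\sigma$ to $F(\rho)=\tau[A\rho]$, and use \eqref{eq:duality} and (T):
\[
\eps N=F(\rho_\eps)-F(\sigma)\leq\big(\|\nabla A\|_\sigma+o(1)\big)\,\eps\sqrt{N/\lambda+o(1)} .
\]
Dividing by $\eps$ and letting $\eps\downarrow0$ gives (P).
\end{proof}

\begin{remark}[The $T_1$ inequality]
Since $\Lambda(a,b)\leq\frac12(a+b)$, we have $\|B\|_\rho\leq M\|B\|_{\cB,2}$ for all $\rho\in\Dens$, where
\[
M=\max_je^{|\omega_j|/4},\qquad \|B\|_{\cB,2}^2=\frac12\sum_j\big\|\ell_j^\dagger(B_jB_j^*)+r_j^\dagger(B_j^*B_j)\big\|_{\rm op} .
\]
Integrating \eqref{eq:duality} along curves gives $\tau[A(\rho-\sigma)]\leq M\|\nabla A\|_{\cB,2}\cW(\rho,\sigma)$ for $A\in\cA_h$. So (T) implies $W_1(\rho,\sigma)\leq M\sqrt{2\Ent_\sigma(\rho)/\lambda}$, where $W_1$ is the distance dual to $\|\nabla A\|_{\cB,2}$. This is the $T_1$ inequality that follows from \cite[Proposition 9.4]{CM20}. The factor $M$ appears in that proposition but is omitted in \cite[Proposition 11.6]{CM20}. It equals $1$ when all $\omega_j$ vanish.
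\end{remark}

\end{document}
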